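\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\begin{center}
{\large\bf CLOSED-FORM SOLUTION OF THE HARMONIC N=3 SUPER-YANG-MILLS HIERARCHY AND THE LIMITS OF LINEAR ITERATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the finite hierarchy of linear harmonic equations which Niederle and Zupnik obtained from the $D=4$, $N=3$ SYM constraints in the light-cone gauge. For boundary conditions which make $\partial_{++}$ invertible, all steps of the hierarchy are integrated in closed form. A solution of the first step can be continued if and only if it obeys one explicit cubic equation and its conjugate. We then prove, without boundary conditions, that no choice of gauge or variables removes this obstruction. For the gauge group $SU(n)$, any finite system of solvable linear iterative equations with polynomial sources produces at most $16(n-1)^2$ of the $16(n^2-1)$ arbitrary functions in the general real bosonic solution. The bound is attained for $SU(2)$. Analogous bounds hold for every compact simple group, for pure Yang-Mills theory and for ten-dimensional SYM theory.
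\end{abstract}

\section{Introduction}

The field equations of $D=4$, $N=3$ super-Yang-Mills (SYM) theory can be written as constraints on a superconnection \cite{So,HHLS}, and these constraints have a zero-curvature form \cite{Wi,GIKOS,RS}. This has prompted several attempts to solve the theory, or its ten-dimensional version, by the methods of integrable systems \cite{DO,GS}.

Niederle and Zupnik \cite{NZ} combined the $SU(3)$ harmonic superspace of Ref.~\cite{GIKOS} with a light-cone gauge in which the bridge is nilpotent. They expanded the harmonic equations in four Grassmann coordinates and obtained a finite hierarchy. Each of its steps is linear, with a source built from the earlier steps. They wrote out the first steps and concluded that the SYM equations are equivalent to finitely many solvable linear equations. Similar gauges were used for $N=2$ and $N=4$ in Ref.~\cite{Zu}. The steps are overdetermined, however, and their compatibility conditions were not determined in Ref.~\cite{NZ}.

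Two other lines of work are relevant. First, the related ambitwistor Chern-Simons theory is now known to be semiclassically equivalent to SYM theory \cite{BJKSW}. This equivalence does not decide whether a finite linear procedure solves either theory. Second, spatially homogeneous reductions of the Yang-Mills equations are known to be non-integrable \cite{Zi}. That result concerns first integrals of a mechanical system. It gives no bound on the set of space-dependent solutions which linear equations can produce.

We settle the solvability question for the hierarchy of Ref.~\cite{NZ}, and then for all procedures of the same kind. Sec.~2 describes the hierarchy and solves its first step. In Sec.~3 all remaining steps are replaced by one explicit formula, and the necessary and sufficient condition for solvability is found. It is the nonlinear field equation for a light-cone superfield. Here we use ideas from light-cone superspace \cite{BLN,BT}, in particular the closure of the dynamical supersymmetries on the Hamiltonian \cite{ABKR} and their derivation from the covariant theory \cite{Be}. What is new in that section is their use to integrate the harmonic hierarchy and to identify its obstruction.

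Sec.~4 gives elementary real solutions of the first step which cannot be continued. Thus the equivalence found in Ref.~\cite{NZ} holds, but step-by-step solvability does not.

Sec.~5 contains the main result. Let $\g$ be a compact simple Lie algebra and let $z(\g)$ be the largest dimension of the centralizer of a nonzero element. The general bosonic solution contains $16\dim\g$ arbitrary functions of three variables. We prove that a finite solvable linear iteration gives at most $16z(\g)$ of them. The iteration may use any gauge, any auxiliary variables and arbitrary nonlocal operators. We know of no earlier bound of this kind. Two calculations are placed in the Appendices.

\section{$N=3$ constraints and the harmonic hierarchy}

We use the coordinates $x^{++},x^=,y,\bar y,\theta^\pm_k,\bar\theta^{k\pm}$ of Ref.~\cite{NZ}, with $k=1,2,3$, and put
\begin{equation}
p=2i\partial_{++},\quad h=2i\partial_=,\quad q=2i\partial_y,\quad \bar q=2i\bar\partial_y .
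\end{equation}
We write $D^k\equiv D^k_+$ and $\bar D_k\equiv\bar D_{k+}$. After a nilpotent shift of $y,\bar y$, the spinor derivatives are
\begin{equation}\label{Ds}
\begin{aligned}
D^k&=\frac{\partial}{\partial\theta^+_k}+\tfrac12\bar\theta^{k+}p,&
D^k_-&=\frac{\partial}{\partial\theta^-_k}+\tfrac12\bar\theta^{k-}h+\bar\theta^{k+}\bar q,\\
\bar D_k&=\frac{\partial}{\partial\bar\theta^{k+}}+\tfrac12\theta^+_kp,&
\bar D_{k-}&=\frac{\partial}{\partial\bar\theta^{k-}}+\tfrac12\theta^-_kh+\theta^+_kq .
\end{aligned}
\end{equation}
Their nonzero anticommutators are
\[
\{D^k,\bar D_l\}=\delta^k_lp,\quad \{D^k_-,\bar D_{l-}\}=\delta^k_lh,\quad
\{D^k,\bar D_{l-}\}=\delta^k_lq,\quad \{D^k_-,\bar D_l\}=\delta^k_l\bar q .
\]

In the gauge $A^k_+=\bar A_{k+}=A_{++}=0$, put $\nabla^k=D^k_-+A^k$ and $\bar\nabla_k=\bar D_{k-}+\bar A_k$. The SYM constraints consist of the linear equations
\begin{equation}\label{lin}
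D^{(k}A^{l)}=0,\quad \bar D_lA^k=2i\delta^k_l\bar A_y,\quad
\bar D_{(k}\bar A_{l)}=0,\quad D^l\bar A_k=2i\delta^l_kA_y
\end{equation}
and the nonlinear equations
\begin{equation}\label{nonlin}
\{\nabla^k,\nabla^l\}=\{\bar\nabla_k,\bar\nabla_l\}=0,\qquad
\{\nabla^k,\bar\nabla_l\}=\delta^k_l(h+2iA_=).
\end{equation}
The traces define $A_y,\bar A_y,A_=$. Exchanging barred and unbarred objects is a symmetry, and we call the image of a formula its conjugate. In Secs.~2 and 3 the barred fields may be treated as independent.

In the next four formulas numerical indices denote projections on the harmonics $u^I_k,u^k_I$. The nilpotent bridge of Ref.~\cite{NZ} is
\begin{equation}\label{bridge}
v=\theta^-_1b^1+\bar\theta^{3-}\bar b_3+\theta^-_1\bar\theta^{3-}d^1_3 ,
\end{equation}
where $b^1,\bar b_3,d^1_3$ are annihilated by $D^1_\pm$ and $\bar D_{3\pm}$. The harmonic equations are
\begin{equation}\label{harm}
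(D^1_2,D^2_3)(\mathcal A^1,\bar{\mathcal A}_3)=0,\qquad
\mathcal A^1=e^{-v}D^1_-e^v,\quad \bar{\mathcal A}_3=e^{-v}\bar D_{3-}e^v .
\end{equation}
By {\it the hierarchy} we mean their expansion in $\theta^-_2,\theta^-_3,\bar\theta^{1-},\bar\theta^{2-}$.

We recall why (\ref{harm}) is equivalent to the constraints \cite{NZ}. It is a highest-weight condition, so $\mathcal A^1=u^1_kA^k$ and $\bar{\mathcal A}_3=u^k_3\bar A_k$. These connections are flat and are annihilated by $D^1_+,\bar D_{3+}$ for all $u$, which is the content of (\ref{lin}) and (\ref{nonlin}). Conversely, flat connections with these properties have a unique bridge of the form (\ref{bridge}), namely
\begin{equation}\label{inv}
b^1=\mathcal A^1\big|,\qquad \bar b_3=\bar{\mathcal A}_3\big|,\qquad
d^1_3=\tfrac12\big(\bar D_{3-}\mathcal A^1-D^1_-\bar{\mathcal A}_3\big)\big| .
\end{equation}
Here $|$ sets $\theta^-_1=\bar\theta^{3-}=0$ in analytic coordinates. The first step of the hierarchy is the restriction of (\ref{harm}) to $\theta^-=\bar\theta^-=0$. On this subspace it gives
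\begin{equation}\label{first}
b^1=u^1_k\beta^k,\qquad \bar b_3=u^k_3\bar\beta_k ,
\end{equation}
where $\beta^k,\bar\beta_k$ are arbitrary solutions of the linear equations (\ref{lin}).

From now on numerical indices are ordinary $SU(3)$ indices. Until the end of Sec.~3 we assume that all component fields lie in an algebra of functions which is closed under differentiation and on which $p$ is bijective. One example consists of the smooth functions which decrease rapidly with all derivatives as $x^{++}\to-\infty$, locally uniformly in the other variables. Formal power series in $x^=$ with such coefficients are another.

Eqs.~(\ref{lin}) are now easily solved. With no summation over $k$, they give
\[
2i\bar D_k\bar A_y=\bar D_k\bar D_kA^k=0,\qquad
pA^k=\{D^k,\bar D_k\}A^k=2iD^k\bar A_y .
\]
Putting $\Phi=2ip^{-1}\bar A_y$ and $\bar\Phi=2ip^{-1}A_y$, we obtain
\begin{equation}\label{pot}
A^k=D^k\Phi,\quad \bar A_k=\bar D_k\bar\Phi,\qquad \bar D_k\Phi=D^k\bar\Phi=0 .
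\end{equation}
Conversely, (\ref{pot}) implies (\ref{lin}). Thus the solutions of the first step are $\beta^k=D^k\Phi_0$ and $\bar\beta_k=\bar D_k\bar\Phi_0$, where $\Phi_0$ is chiral, $\bar\Phi_0$ is antichiral, and both are independent of $\theta^-,\bar\theta^-$. Their dependence on the four coordinates $x$ is not restricted by any equation.

\section{Closed-form solution of the hierarchy}

Suppose that (\ref{nonlin}) holds. Since $(\nabla^1)^2=0$, the operator $\nabla^1$ commutes with $\{\nabla^1,\bar D_1\}=\bar q+p\Phi$. It anticommutes with $\bar D_2$ and $\bar\nabla_3$, so it also commutes with $W=\{\bar D_2,\bar\nabla_3\}=\bar D_2\bar D_3\bar\Phi$. Explicitly,
\begin{equation}\label{bianchi}
pD^1_-\Phi=\bar qD^1\Phi+[p\Phi,D^1\Phi],\qquad
\bar D_2\bar D_3D^1_-\bar\Phi=-D^1[\Phi,W],
\end{equation}
where $D^1W=0$ was used. On antichiral superfields $D^3D^2\bar D_2\bar D_3=p^2$, so both equations can be solved for the $D^1_-$ derivatives. Put $\Delta=D^1D^2D^3$ and $\bar\Delta=\bar D_1\bar D_2\bar D_3$. Permuting indices and conjugating, we find
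\begin{equation}\label{flow}
D^k_-(\Phi,\bar\Phi)=\delta^k(\Phi,\bar\Phi),\qquad
\bar D_{k-}(\Phi,\bar\Phi)=\bar\delta_k(\Phi,\bar\Phi),
\end{equation}
where
\begin{equation}\label{delta}
\begin{aligned}
\delta^k\Phi&=p^{-1}\big(\bar qD^k\Phi+[p\Phi,D^k\Phi]\big),&
\delta^k\bar\Phi&=\tfrac12\varepsilon^{klm}p^{-2}\Delta[\Phi,\bar D_l\bar D_m\bar\Phi],\\
\bar\delta_k\bar\Phi&=p^{-1}\big(q\bar D_k\bar\Phi+[p\bar\Phi,\bar D_k\bar\Phi]\big),&
\bar\delta_k\Phi&=\tfrac12\varepsilon_{klm}p^{-2}\bar\Delta[\bar\Phi,D^lD^m\Phi].
\end{aligned}
\end{equation}

Now regard (\ref{delta}) as a definition, valid for any chiral $\Phi$ and antichiral $\bar\Phi$. One has $\bar D_l\delta^k\Phi=\delta^k_l\bar q\Phi$ and $D^l\delta^k\bar\Phi=0$. Hence the odd variations
\begin{equation}
s^k=\delta^k-\bar\theta^{k+}\bar q,\qquad \bar s_k=\bar\delta_k-\theta^+_kq
\end{equation}
preserve both chirality conditions. Like all field variations, they act on composite expressions by the Leibniz rule. They anticommute with $D,\bar D$ and the odd coordinates, and they commute with $p^{\pm1},q,\bar q,h$. This extends $\delta^k$ and $\bar\delta_k$ to derivations whose anticommutators with $D,\bar D$ are those of $D^k_-$ and $\bar D_{k-}$.

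Appendix A.1 proves the following identities without using any field equation. For $Q^k=\delta^k+D^k\Phi$ and $\bar Q_k=\bar\delta_k+\bar D_k\bar\Phi$,
\begin{equation}\label{alg}
\{Q^k,Q^l\}=\{\bar Q_k,\bar Q_l\}=0,\qquad
\{Q^k,\bar Q_l\}=\tfrac13\delta^k_l\{Q^m,\bar Q_m\}.
\end{equation}
Each anticommutator is the sum of a derivation and a matrix, and (\ref{alg}) holds for the two parts separately. The derivation parts give
\begin{equation}\label{salg}
\{s^k,s^l\}=\{\bar s_k,\bar s_l\}=0,\qquad
\{s^k,\bar s_l\}=\delta^k_l\cH,\qquad \cH\equiv\{\delta^3,\bar\delta_3\}.
\end{equation}
Writing $\cH=\{s^l,\bar s_l\}$ with a fixed $l\ne k$ shows that $\cH$ commutes with $s^k$ and $\bar s_k$.

On a solution of (\ref{flow}), $D^k_-$ and $\bar D_{k-}$ act as $\delta^k$ and $\bar\delta_k$ on all composite expressions. Therefore $h=\{D^3_-,\bar D_{3-}\}$ acts as $\cH$. At $\theta^-=\bar\theta^-=0$ this gives the necessary condition
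\begin{equation}\label{obs}
h\Phi_0=\cH\Phi_0,\qquad h\bar\Phi_0=\cH\bar\Phi_0 .
\end{equation}
Let us write it out, dropping the subscript $0$. Put $Z=\bar\delta_3\Phi$, $\bar Z=\delta^3\bar\Phi$ and $B=[\bar\Phi,D^1D^2\Phi]$. Then
\[
\begin{aligned}
p\,\bar\delta_3\delta^3\Phi&=\bar q(q\Phi-D^3Z)+[p\Phi,q\Phi-D^3Z]+\{pZ,D^3\Phi\},\\
p\,\delta^3\bar\delta_3\Phi&=p^{-1}\bar D_1\bar D_2(\bar qB-\bar D_3\delta^3B).
\end{aligned}
\]
Adding these, we see that the first equation in (\ref{obs}) is the cubic equation
\begin{equation}\label{cubic}
\begin{aligned}
(ph-q\bar q)\Phi={}&[p\Phi,q\Phi]+p^{-2}\bar\Delta[\bar q\bar\Phi,\Delta\Phi]
+\{pZ,D^3\Phi\}-[p\Phi,D^3Z]\\
&-p^{-1}\bar\Delta\Big([\bar Z,D^1D^2\Phi]+\big[\bar\Phi,\,p^{-1}D^1D^2[p\Phi,D^3\Phi]\big]\Big).
\end{aligned}
\end{equation}

We now show that (\ref{obs}) is also sufficient. Define
\begin{equation}\label{sol}
(\Phi,\bar\Phi)=\sum_{j=0}^{6}\frac{X^j}{j!}\,(\Phi_0,\bar\Phi_0),\qquad
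X=\theta^-_ks^k+\bar\theta^{k-}\bar s_k .
\end{equation}
The sum is $e^X$, because $X^7=0$. This operator preserves products and commutes with $D,\bar D,p^{\pm1},q,\bar q$. It therefore turns any expression in $\Phi_0,\bar\Phi_0$ into the same expression in $\Phi,\bar\Phi$. By (\ref{salg}), $[X,s^k]=\bar\theta^{k-}\cH$, and so
\begin{equation}
\frac{\partial e^X}{\partial\theta^-_k}=e^X\big(s^k-\tfrac12\bar\theta^{k-}\cH\big),\qquad
D^k_-e^X\Phi_0=e^X\delta^k\Phi_0+\tfrac12\bar\theta^{k-}(h-\cH)e^X\Phi_0 .
\end{equation}
The derivation $h-\cH$ commutes with all the linear operators in (\ref{delta}). If (\ref{obs}) holds, it vanishes on every expression in $\Phi_0,\bar\Phi_0$, so the last term is zero. The same calculation applies to $\bar\Phi_0$ and to $\bar D_{k-}$, and (\ref{flow}) follows. The matrix parts of (\ref{alg}) then become the constraints (\ref{nonlin}).

Finally, by (\ref{Ds}), $\theta^-_kD^k_-+\bar\theta^{k-}\bar D_{k-}$ is the Euler operator in $\theta^-,\bar\theta^-$ plus terms which raise the degree. As in the recursion of Ref.~\cite{HHLS}, Eqs.~(\ref{flow}) fix each order from the lower ones. The continuation is therefore unique. In particular, it is real if the first step is real.

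We have proved the following statement. {\it A solution $\beta^k=D^k\Phi_0$, $\bar\beta_k=\bar D_k\bar\Phi_0$ of the first step can be continued through the hierarchy if and only if (\ref{cubic}) and its conjugate hold. The continuation is unique, and all its steps are given by (\ref{sol}), (\ref{pot}) and (\ref{inv}).}

No harmonic Green functions are needed. Moreover, $\cH$ contains no $x^=$ derivatives. Hence (\ref{obs}) has a unique formal power-series solution in $x^=$ for arbitrary chiral and antichiral data at $x^==0$. These are the free data of the hierarchy.

\section{An explicit non-Abelian obstruction}

The obstruction is not caused by boundary conditions or by the use of $p^{-1}$. In the rest of the paper we impose no boundary conditions and work near $x=0$. The gauge algebra $\g$ is compact and simple, with a positive invariant scalar product $\langle\,,\rangle$.

The constraints imply the component equations of $N=4$ SYM theory \cite{So,HHLS}. With the fermions set to zero, these are
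\begin{equation}\label{YM}
\nabla^MF_{MK}=0,\qquad F_{MK}=\partial_MA_K-\partial_KA_M+[A_M,A_K].
\end{equation}
Here $M,K=0,\dots,9$, the metric is $(-,+,\dots,+)$, $\nabla_M=\partial_M+\ad A_M$, and $\partial_M=0$ for $M\ge4$. The fields $A_4,\dots,A_9$ are proportional to the real and imaginary parts of the scalars $D^kA^l|_{\theta=0}$.

Take constants $\phi_1,\phi_2\in\g$ and put
\begin{equation}\label{ex}
\beta^k=\theta^+_l\phi^{lk},\qquad \phi^{12}=-\phi^{21}=\phi_1+i\phi_2 ,
\end{equation}
with the other $\phi^{lk}$ zero and with $\bar\beta_k$ fixed by reality. This solves the first step. If $[\phi_1,\phi_2]=0$, then $A^k=\beta^k$, $\bar A_k=\bar\beta_k$ solves all the constraints.

Conversely, consider any real local continuation of (\ref{ex}), possibly dependent on $x$. At $\theta=0$ it has $A_{++}=A_y=\bar A_y=0$, and its scalars are constant. The four-dimensional part of $\nabla^M\nabla_M\phi_I$ is then proportional to $[\partial_{++}A_=,\phi_I]$, which is orthogonal to $\phi_I$. Pairing the scalar equations in (\ref{YM}) with $\phi_I$ leaves $|[\phi_1,\phi_2]|^2=0$.

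Thus {\it the first-step solution (\ref{ex}) can be continued if and only if $[\phi_1,\phi_2]=0$.} The data $(\phi_1,0)$ and $(0,\phi_2)$ can always be continued, while their sum in general cannot. So the admissible first steps cannot be singled out by adding linear equations.

\section{A bound for all finite linear iterations}

One may still hope that another gauge or other variables lead to an iteration without obstructions. We now exclude this. We treat (\ref{YM}) with $\ell$ components $A_M$ depending on the first $d$ coordinates, where $3\le d\le\ell$. The bosonic sector of the $N=3$ theory has $(d,\ell)=(4,10)$. Pure Yang-Mills theory has $(4,4)$, and the bosonic sector of ten-dimensional SYM theory has $(10,10)$.

By a {\it finite linear iteration} we mean a system
\begin{equation}\label{iter}
L_jf_j=S_j(f_1,\dots,f_{j-1}),\qquad j=1,\dots,j_0,
\end{equation}
together with a polynomial map which takes its solutions $(f_1,\dots,f_{j_0})$ to real solutions of (\ref{YM}), smooth near $x=0$. The unknowns lie in arbitrary real vector spaces. The $L_j$ are fixed linear maps, and the $S_j$ are polynomial, that is, finite sums of multilinear maps. We assume no locality, continuity or covariance. The iteration is {\it solvable} if, for each $j$, every solution of the first $j-1$ equations extends to a solution of the $j$-th. The hierarchy of Sec.~2 has the form (\ref{iter}) once its fermionic component fields are set to zero.

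We measure a set $\mathcal Y$ of solutions by counting Taylor coefficients, in the manner of Einstein's strength of a system \cite{Ei}. An {\it observable} is a gauge-invariant polynomial in $A_M$ and its derivatives. For a finite set $\mathcal O$ of observables, let $t_r$ be the largest number of algebraically independent functions on $\mathcal Y$ among $\partial^\alpha O(0)$, with $O\in\mathcal O$ and $|\alpha|\le r$. Put
\begin{equation}\label{nu}
\nu(\mathcal Y)=\sup_{\mathcal O}\ \limsup_{r\to\infty}\frac{(d-1)!\,t_r}{r^{d-1}} .
\end{equation}
This is the number of arbitrary functions of $d-1$ variables in $\mathcal Y$. It depends only on the gauge classes of the solutions. For the set of all solutions $\nu=2(\ell-2)\dim\g$ (Appendix A.2).

We shall prove that {\it the solutions produced by any solvable finite linear iteration satisfy}
\begin{equation}\label{bound}
\nu(\mathcal Y)\le2(\ell-2)\,z(\g)<2(\ell-2)\dim\g .
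\end{equation}
Here $z(\g)$ is the largest dimension of the centralizer of a nonzero element of $\g$, or equivalently of a proper Levi subalgebra of $\g_{\mathbb C}$. In particular, $z(su(n))=(n-1)^2$.

The idea is to scale the free data by a large parameter $\epsilon$. Polynomial dependence on $\epsilon$ forces all variations inside $\mathcal Y$ to obey the free dispersion law. On the other hand, a large real field changes the dispersion law of every mode which does not commute with it.

\medskip
{\it Polynomial parametrization.} Choose linear maps $G_j$ with $L_jG_jL_j=L_j$. By solvability, the solutions of (\ref{iter}) are exactly
\[
f_j=w_j+G_jS_j(f_1,\dots,f_{j-1}),\qquad w_j\in\ker L_j .
\]
So $\mathcal Y$ is the image of a polynomial map $w\mapsto A(w)$ on the vector space $V=\bigoplus_j\ker L_j$. Only this property is used below. We replace each $A(w)$ by its Taylor series at $x=0$.

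The polynomial maps $V\to\mathbb R[[x]]$ form a ring. It has no zero divisors, as one sees by restricting two nonzero maps to a suitable plane. Let $\F$ be its field of fractions, with the derivations $\partial_\mu$. A sum of nonzero squares cannot vanish in $\mathbb R[[x]]$, and hence cannot vanish in $\F$. Thus $\F$ can be ordered, and $\langle\,,\rangle$ is positive definite on $\g_\F=\g\otimes\F$.

The field $A(\epsilon w)$ is a solution with coefficients in $\F[\epsilon]$. If it is independent of $\epsilon$, then $\nu=0$. Otherwise
\begin{equation}
A_M(\epsilon w)=\epsilon^mC_M+\text{lower powers},\qquad m\ge1,
\end{equation}
where the $C_M\in\g_\F$ are not all zero. The coefficient of $\epsilon^{3m}$ in (\ref{YM}) gives $[C^M,[C_M,C_K]]=0$.

We apply a positivity argument familiar from Lorentzian matrix models \cite{St}. Pairing the equation for $K=0$ with $C_0$ gives $\sum_{i>0}|[C_i,C_0]|^2=0$. Pairing the other equations with $C_K$ and summing then gives $\sum_{i,j>0}|[C_i,C_j]|^2=0$. Thus all the $C_M$ commute. Let $\z\subset\g_\F$ be their common centralizer. The operators $\ad C_M$ are skew, hence semisimple, and therefore
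\begin{equation}\label{cent}
\g_\F=\z\oplus\z^\perp,\qquad \dim\z\le z(\g).
\end{equation}

\medskip
{\it The module of variations.} For $w'\in V$, put $a(w')=\frac{d}{dt}A(\epsilon w+tw')|_{t=0}$. This is linear in $w'$ and polynomial in $\epsilon$, of degree bounded independently of $w'$. It satisfies the linearized equation
\begin{equation}\label{E}
(Ea)_K\equiv\nabla^M\nabla_Ma_K-\nabla_K\nabla^Ma_M+2[a^M,F_{MK}]=0
\end{equation}
in the background $A(\epsilon w)$.

Let $\mathcal D$ be the ring of differential operators with coefficients in $\F[\epsilon]$. Let $I$ be the left module of rows $P$ of such operators, acting on $(a_M)$, which annihilate gauge variations: $P^M\circ\nabla_M=0$. The rows of $E$ lie in $I$, and so does the linearization of every observable. Define the left $\mathcal D$-module
\begin{equation}
T=\{Pa:\ P\in I\}\subset\operatorname{Hom}_{\mathbb R}(V,\F[\epsilon]).
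\end{equation}

Give $\epsilon$ the weight $1$, $\partial_\mu$ the weight $m$, and elements of $\F$ the weight $0$. The associated graded ring is the commutative polynomial ring $\gr\mathcal D=\F[\epsilon,\xi]$. The weight filtration of $I$ induces a filtration $T_k$ of $T$. It is {\it good}, meaning that $\gr T$ is finitely generated, because $\gr I$ is a submodule of a free module of finite rank.

We use one standard fact (Ref.~\cite{HTT}, Appendix D). Let a filtered ring have a commutative Noetherian graded ring. For a finitely generated module, the support of its graded module does not depend on the choice of good filtration, and it cannot increase on passing to a submodule or a quotient.

The leading symbols of $\nabla_M$ and $E$ are
\begin{equation}\label{symb}
\Pi_M=\xi_M+\epsilon^m\ad C_M,\qquad
\hat E_K{}^M=\Pi^2\delta_K^M-\Pi_K\Pi^M ,
\end{equation}
where $\xi_M=0$ for $M\ge d$ and $\Pi^2=\Pi^M\Pi_M$. The last term of (\ref{E}) has weight less than $2m$, because the $C_M$ commute. Let $J$ be the module of polynomial rows $\sigma$ with $\sigma^M\Pi_M=0$, and let $R\subset J$ be generated by the rows of $\hat E$. Then $\gr I\subset J$, and $R$ consists of symbols of operators in $I$ which annihilate $a$. Hence $\gr T$ is a subquotient of $J/R$. Note also that
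\begin{equation}\label{key}
\sigma\,\Pi^2=\sigma\hat E\in R\qquad\text{for all }\sigma\in J .
\end{equation}

\medskip
{\it The support of $\gr T$ lies on the light cone.} For an integer $e$, repeat the construction with $\epsilon$ replaced by $e$, using the ordinary filtration by order of differentiation. Call the resulting module $T^{(e)}$. Now the symbol of $\nabla_M$ is $\xi_M$, so the analogue of (\ref{key}) shows that $\xi^2=\xi^\mu\xi_\mu$ annihilates $\gr T^{(e)}$. The $\mathcal D$-module $\F[\epsilon]\otimes_\F T^{(e)}$ has a good weight filtration with graded module $\F[\epsilon]\otimes\gr T^{(e)}$. Its support therefore lies in $\xi^2=0$.

The module $T$ has finitely many generators $P_ia$. They are polynomials in $\epsilon$ of degree at most some $e_0$, and their values at $\epsilon=e$ belong to $T^{(e)}$. By Lagrange interpolation, $T$ is contained in the image of the natural map
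\[
\bigoplus_{e=0}^{e_0}\F[\epsilon]\otimes_\F T^{(e)}\longrightarrow\operatorname{Hom}_{\mathbb R}(V,\F[\epsilon]).
\]
The standard fact above now gives
\begin{equation}\label{supp}
\operatorname{supp}\gr T\subset\{\xi^2=0\}.
\end{equation}

\medskip
{\it The multiplicity on the light cone.} The ideal $(\xi^2)$ is prime, since $d\ge3$. Let $\kappa$ be the length of $\gr T$ localized at this prime. It is at most the length of the localization of $J/R$, and $J/R$ splits according to (\ref{cent}).

Consider first $\z^\perp$. The commuting skew operators $\ad C_M$ have joint eigenvalues $i\alpha_M$, where the $\alpha_M$ lie in the real closure of $\F$ and are not all zero. The corresponding eigenvalue of $\Pi^2$ is
\begin{equation}\label{disp}
\xi^2+2i\epsilon^m\alpha^\mu\xi_\mu-\epsilon^{2m}\alpha^M\alpha_M .
\end{equation}
It is divisible by $\xi^2$ only if all space-time components $\alpha_\mu$ vanish and $\sum_{M\ge d}\alpha_M^2=0$. This would force $\alpha=0$. Hence $\det\Pi^2$ on $\z^\perp$ is invertible after localization. The adjugate of $\Pi^2$ commutes with every $\Pi_M$ and so preserves $J$. By (\ref{key}), $\det\Pi^2$ annihilates this part of $J/R$. Thus $\z^\perp$ contributes nothing.

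On $\z$ we have $\Pi_M=\xi_M$. The localization of $J$ is a free direct summand, of rank $(\ell-1)\dim\z$, of the module of all rows. By (\ref{key}), $R$ contains $\xi^2J$. Modulo $\xi^2$, the rows of $\hat E$ span the $\dim\z$ rows proportional to $\xi^M$. Therefore
\begin{equation}\label{kappa}
\kappa\le(\ell-2)\dim\z\le(\ell-2)\,z(\g).
\end{equation}

A count of dimensions in Appendix A.2 shows that (\ref{supp}) implies $\nu(\mathcal Y)\le2\kappa$. Together with (\ref{kappa}), this proves (\ref{bound}).

\medskip
Thus, {\it for the $N=3$ theory with gauge group $SU(n)$, every solvable finite linear iteration misses at least $32(n-1)$ arbitrary functions of three variables.} For $SU(2)$ the bound is $16$ functions out of $48$, and for pure Yang-Mills theory it is $4$ out of $12$. These $SU(2)$ bounds are sharp. Fields with values in a fixed $u(1)$ subalgebra obey linear equations and contain $2(\ell-2)$ arbitrary functions. All of them are detected by the observables $\langle F_{MK},F_{M'K'}\rangle$, which determine $F$ up to sign.

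\section{Conclusions and discussion}

When $\partial_{++}$ is invertible, the harmonic hierarchy of the $N=3$ theory is integrated by the finite formula (\ref{sol}). Its only compatibility condition is the cubic equation (\ref{cubic}) with its conjugate. The nilpotency of the bridge thus determines the dependence on the harmonics and on the negative-helicity Grassmann coordinates, and the nonlinear dynamics reappears as a condition on the first step.

The bound (\ref{bound}) shows that no rearrangement into finitely many solvable linear steps gives the general solution. For $SU(2)$, such a procedure cannot produce more arbitrary functions than the Abelian solutions contain. The bound also applies to the use of these methods for non-supersymmetric Yang-Mills equations, which was proposed in Ref.~\cite{NZ}. Since the proof covers every polynomial family of solutions, the classical perturbation series for the general solution cannot terminate in any gauge or for any choice of free data.

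Reality and compactness were used to show that the $C_M$ commute and to analyze (\ref{disp}). Some such assumption is necessary. For a nilpotent gauge algebra, decomposition along the lower central series turns (\ref{obs}) into finitely many linear evolution equations with sources. Our bound does not cover complex solutions, linear operators which depend on earlier steps, or constructions which are not polynomial. We also do not know whether $z(\g)$ can be replaced by the rank of $\g$ for groups of higher rank.

\appendix
\section{Appendices}
\subsection{Algebra of the variations}

We prove (\ref{alg}) for arbitrary chiral $\Phi$ and antichiral $\bar\Phi$. The definitions (\ref{delta}) are $SL(3,\mathbb C)$ covariant, and the symmetric and traceless tensors form irreducible representations. Using conjugation as well, it suffices to prove
\[
(Q^1)^2=0,\qquad \{Q^1,\bar Q_3\}=0 .
\]
Put $A^1=D^1\Phi$, $W=\{\bar D_2,\bar Q_3\}=\bar D_2\bar D_3\bar\Phi$ and $\bar W=\{D^2,Q^1\}=D^2D^1\Phi$. We first check that
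\begin{equation}\label{three}
[Q^1,\bar q+p\Phi]=0,\qquad [Q^1,W]=0,\qquad [\bar Q_3,\bar W]=0 .
\end{equation}
The first identity is the definition of $\delta^1\Phi$. For the second, note that $U=[A^1,W]$ is annihilated by $\bar D_2$ and $\bar D_3$, and that $\delta^1\bar\Phi=-p^{-2}D^3D^2U$. Hence
\[
\delta^1W=-p^{-2}\bar D_2\bar D_3D^3D^2U=-U .
\]
The third identity follows by conjugation and a permutation of indices.

Next,
\[
\delta^1A^1=-D^1\delta^1\Phi=-p^{-1}\{pA^1,A^1\}=-(A^1)^2 .
\]
Thus $(Q^1)^2$ has no matrix part and equals the derivation $(\delta^1)^2$, which commutes with $D,\bar D$ and $p$. By (\ref{three}) it annihilates $p\Phi$ and $\bar D_2\bar D_3\bar\Phi$. The operator $p$ is injective, and $\bar D_2\bar D_3$ is injective on antichiral superfields. So $(\delta^1)^2$ annihilates $\Phi$ and $\bar\Phi$, and $(Q^1)^2=0$. Likewise $(\bar Q_3)^2=0$.

Now write $\{Q^1,\bar Q_3\}=\tau+\Omega$, where $\tau=\{\delta^1,\bar\delta_3\}$ commutes with $D,\bar D$ and $\Omega$ is the matrix part. We have $\{\bar D_2,Q^1\}=\{D^2,\bar Q_3\}=0$. The Jacobi identity and (\ref{three}) give
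\[
\bar D_2\Omega=-[Q^1,W]=0,\qquad D^2\Omega=-[\bar Q_3,\bar W]=0 .
\]
Therefore $p\Omega=0$, and $\Omega=0$.

Finally, $(Q^1)^2=0$ implies $[Q^1,\bar W]=0$, and $(\bar Q_3)^2=0$ implies $[\bar Q_3,W]=0$. Together with (\ref{three}) these give $\tau W=\tau\bar W=0$. The same injectivity argument yields $\tau\bar\Phi=\tau\Phi=0$. This completes the proof of (\ref{alg}).

\subsection{Counting arbitrary functions}

We first prove $\nu(\mathcal Y)\le2\kappa$. The use of multiplicities to count degrees of freedom is standard for linear systems; see, for example, Ref.~\cite{LPS}.

By (\ref{supp}), a graded prime filtration of $\gr T$ consists of $\kappa$ shifted copies of $\F[\epsilon,\xi]/(\xi^2)$ and of factors of Krull dimension at most $d-1$. The polynomials of degree at most $r$ in $\xi$, taken modulo $\xi^2$, form a space of dimension $2r^{d-1}/(d-1)!+O(r^{d-2})$. Summing over the powers of $\epsilon$, we get
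\begin{equation}\label{up}
\dim_\F T_k=\frac{2\kappa\,k^d}{d!\,m^{d-1}}+O(k^{d-1}).
\end{equation}

Fix a finite set $\mathcal O$ of observables. Their variations $\dot O$ along $a$ lie in some $T_{k_0}$. Let $\rho_r$ be the rank over $\F[\epsilon]$ of the elements $\partial^\alpha\dot O$ with $|\alpha|\le r$. This is the Hilbert function of a good filtration on a module over the differential operators with coefficients in $\F(\epsilon)$. It is therefore a polynomial in $r$ for large $r$. Choose nested maximal independent sets of these elements and multiply them by powers of $\epsilon$. The results are independent over $\F$, so
\begin{equation}
\dim_\F T_{k+k_0}\ge\sum_{j=0}^{k}\rho_{\lfloor(k-j)/m\rfloor}.
\end{equation}
Comparison with (\ref{up}) gives $\rho_r\le2\kappa\,r^{d-1}/(d-1)!+O(r^{d-2})$.

It remains to see that $t_r\le\rho_r$. Finitely many algebraically independent polynomial functions on $V$ stay independent on some finite-dimensional subspace. Indeed, their ideals of relations on such subspaces form a decreasing directed family of prime ideals with zero intersection, and chains of primes have bounded length. By the Jacobian criterion, some Jacobian minor of size $t_r$ is nonzero. It is the value at $\epsilon=1$, $x=0$ of a minor formed from the $\partial^\alpha\dot O(w')$. Hence $t_r\le\rho_r$, and $\nu(\mathcal Y)\le2\kappa$.

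We now check that (\ref{nu}) gives the usual count for the general solution. Impose $A_0=0$, and $A_1=0$ at $x^0=0$. The Gauss law determines $\partial_0A_1$ at $x^0=0$ from its arbitrary value at $x^1=0$. The initial values of $A_M$ and $\partial_0A_M$ for $M\ge2$ are free. They are $2(\ell-2)\dim\g$ functions of $d-1$ variables, and analytic data give local solutions by the Cauchy-Kovalevskaya theorem. The remaining data and the residual gauge transformations depend on $d-2$ variables, so they contribute only $O(r^{d-2})$ Taylor coefficients. The $r$-jets of finitely many observables depend on jets of the data of order $r+O(1)$. This gives $\nu\le2(\ell-2)\dim\g$.

For the reverse inequality, recall that a compact simple Lie algebra is generated by two elements. The values of $F_{01}$ and $F_{02}$ at the origin are arbitrary. We can therefore choose Lie monomials $Y_i$ in these two fields which form a basis of $\g$ for generic data. The observables
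\[
\langle Y_i,Y_j\rangle,\qquad \langle Y_i,[Y_j,Y_k]\rangle,\qquad \langle Y_i,\nabla_MY_j\rangle
\]
give the scalar product, the bracket and the connection in this frame. Their $r$-jets determine the $(r-1)$-jet of $A$ up to gauge transformations and finitely many outer automorphisms. On the jets of the data this ambiguity has dimension $O(r^{d-2})$. Thus $\nu=2(\ell-2)\dim\g$.

\end{document}
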